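\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\G{{\mathcal G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Gabor phase retrieval from lattice measurements\\ as a moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grohs and Liehr proved that, for all $b,c>0$, the modulus of the Gabor transform on the lattice $b^{-1}\Z\times(2c)^{-1}\Z$ determines a function $f\in L^4[-\tfrac c2,\tfrac c2]$ up to a global phase. We give a half-page proof that uses no Fourier analysis, no sampling theorem and no M\"untz-type theorem. After a change of variables, the squared samples are the complex moments of a weighted copy of $f(s)\overline{f(t)}$, so one application of the Weierstrass approximation theorem suffices. The proof works in $L^1$ and uses only every other lattice point in a wedge. A second short argument gives the nonuniform version of the theorem, as well as the companion theorem of Grohs and Liehr on Gaussian shift-invariant spaces.
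\end{abstract}

\section{Introduction}

Phase retrieval asks whether a signal can be recovered from the absolute values of linear measurements. In ptychography and in audio processing, a standard model for these measurements is the Gabor transform
$$
\G f(x,\omega)=\int_\R f(t)\varphi(t-x)e^{-2\pi i t\omega}\,dt,
\qquad \varphi(t)=e^{-\pi t^2},
$$
which makes sense for every complex-valued $f\in L^1(\R)+L^2(\R)$. Multiplying $f$ by a number in $\T=\{\tau\in\C:|\tau|=1\}$ does not change $|\G f|$. The question is whether this is the only ambiguity when $|\G f|$ is known on a discrete set. We use the terminology of \cite{GL}.

\begin{definition}
A class of signals $\mathcal C$ and a set $X\subseteq\R^2$ form a pair satisfying condition \textbf{(U)} if, for $f,h\in\mathcal C$, the equality $|\G f|=|\G h|$ on $X$ forces $f=\tau h$ for some $\tau\in\T$.
\end{definition}

Throughout, $I=(-\tfrac c2,\tfrac c2)$ with $c>0$, and functions on $I$ are extended by zero.

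\subsection{Previous work}\label{sec:previous}

No lattice satisfies \textbf{(U)} together with all of $L^2(\R)$ \cite{AW,GLbarriers}. For compactly supported signals, we know of the following proofs of lattice uniqueness.

\begin{enumerate}
\item Grohs and Liehr \cite{GL} show that $|\G f(x,\cdot)|^2$ is band-limited and recover it on each vertical line of the lattice by Shannon's theorem. They then take a Fourier transform in $\omega$ and, for each lag $y$, recover $f(\cdot-y)\overline f$ by Zalik's M\"untz-type theorem on Gaussian translates \cite{Zalik}. Wellershoff \cite{W1} adapted this proof to $L^p(I)$ for $1\le p\le\infty$.

\item\label{itm:gls} Grohs, Liehr and Shafkulovska \cite[Theorem 2.1 and Proposition 2.2]{GLS} keep this scheme and extend it to $\R^d$ and to other windows. For Gaussians they replace Zalik's theorem by the Stone--Weierstrass theorem, applied to real exponentials. This is the simplest earlier proof known to us, and the closest to ours.

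\item Wellershoff \cite{W2} proved that two lines of the lattice suffice. His proof combines Shannon's theorem, a periodicity property of zero sets, Hadamard's factorization theorem and a complex version of Zalik's theorem.
\end{enumerate}

Each of these proofs first interpolates the samples to whole lines, and then solves a second uniqueness problem across the lines.

\subsection{Contributions}

Our purpose is a direct proof of the main theorem of \cite{GL}.

\begin{theorem}[{\cite[Theorems 1.4 and 3.1]{GL}}]\label{thm:intro1}
For all $b,c>0$, the pair $(L^4(I),\frac1b\Z\times\frac1{2c}\Z)$ satisfies condition \textbf{(U)}.
\end{theorem}
\begin{proof}
This is contained in Theorem \ref{thm:main}, since $L^4(I)\subseteq L^1(I)$.
\end{proof}

The idea is that time and frequency need not be treated separately. On the square $I^2$, the time step supplies the modulus and the frequency step the argument of a single complex coordinate $\zeta$. The squared samples are then integrals against the monomials $\zeta^j\overline\zeta{}^k$.

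Viewing phaseless measurements as linear functionals of $f(s)\overline{f(t)}$ is the familiar lifting device; see \cite{CSV}, and \cite{MVI} for spectrograms. It is classical that a compactly supported measure is determined by its moments, and polynomial approximation was already used in the time variable in \cite{GLS}. What we add is the coordinate $\zeta$, which makes the interpolation step and the analysis of individual lags unnecessary.

The second main theorem of \cite{GL} concerns the spaces
$$
V_\beta^1(\varphi)=\Big\{\sum_{k\in\Z}c_k\,\varphi(\cdot-\beta k):(c_k)\in\ell^1(\Z)\Big\},\qquad\beta>0.
$$

\begin{theorem}[{\cite[Theorem 1.5]{GL}}]\label{thm:intro2}
For irrational $\beta>0$ and all $\varepsilon>0$, the pair $(V_\beta^1(\varphi),\frac{\beta}{2+\varepsilon}\Z\times\Z)$ satisfies condition \textbf{(U)}.
\end{theorem}
\begin{proof}
This is contained in Corollary \ref{cor:si}.
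\end{proof}

The original proof rests on a uniqueness theorem of Gr\"ochenig, Romero and St\"ockler \cite{GRS} and on uniqueness from the full spectrogram. Ours uses only textbook complex analysis, and shows that two vertical lines at distance less than $\beta$ are enough. The same method gives the nonuniform versions of Theorem \ref{thm:intro1}.

\section{Preliminaries}

\subsection{The Gaussian window}

Since $\varphi(t-x)=\varphi(x)\varphi(t)e^{2\pi xt}$, we have
\begin{equation}\label{eq:laplace}
\G f(x,\omega)=\varphi(x)\int_\R f(t)\varphi(t)e^{2\pi t(x-i\omega)}\,dt .
\end{equation}

\subsection{Classical tools}

Apart from basic integration theory, the proof of Theorem \ref{thm:intro1} uses one result.

\begin{theorem}[Weierstrass]
Every continuous function on a compact subset of $\C$ is a uniform limit of polynomials in $z$ and $\overline z$.
\end{theorem}

Two further facts are needed in Section \ref{sec:si} only; see \cite[Chapters 5 and 9]{SS}. First, a nonconstant elliptic function has at least two zeros, counted with multiplicity, in every half-open period parallelogram. Second, let $P\not\equiv0$ be entire, let $n(r)$ count its zeros in $|z|\le r$ with multiplicity, and let $m(r)$ be the mean of $\log|P|$ over $|z|=r$. Then Jensen's formula gives
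\begin{equation}\label{eq:jensen}
\int_1^r\frac{n(t)}{t}\,dt=m(r)-m(1),\qquad r\ge1.
\end{equation}

\section{Main results}

Section \ref{sec:compact} contains the whole proof of Theorem \ref{thm:intro1}. Sections \ref{sec:nonuniform} and \ref{sec:si} are independent of it, and treat nonuniform sampling and shift-invariant spaces.

\subsection{Compactly supported functions}\label{sec:compact}

\begin{theorem}\label{thm:main}
Let $b,c>0$ and
$$
W=\Big\{\Big(\frac{j+k}{b},\frac{k-j}{2c}\Big):j,k=0,1,2,\dots\Big\}\subseteq\tfrac1b\Z\times\tfrac1{2c}\Z .
$$
Then $(L^1(I),W)$ satisfies condition \textbf{(U)}.
\end{theorem}

\begin{proof}
Let $f,h\in L^1(I)$ satisfy $|\G f|=|\G h|$ on $W$. For $(s,t)\in I^2$ put
\begin{align*}
K(s,t)&=\big(f(s)\overline{f(t)}-h(s)\overline{h(t)}\big)\varphi(s)\varphi(t),\\
\zeta(s,t)&=\exp\Big(\frac{2\pi}{b}(s+t)+\frac{\pi i}{c}(s-t)\Big).
\end{align*}
Then $K\in L^1(I^2)$. Multiplying \eqref{eq:laplace} by its conjugate gives
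$$
|\G f(x,\omega)|^2-|\G h(x,\omega)|^2=\varphi(x)^2\iint_{I^2}K(s,t)\,e^{2\pi x(s+t)-2\pi i\omega(s-t)}\,ds\,dt .
$$
At $(x,\omega)=(\frac{j+k}b,\frac{k-j}{2c})$ the exponential equals $\zeta^j\overline\zeta{}^k$. Hence
\begin{equation}\label{eq:moments}
\iint_{I^2}K\,\zeta^j\,\overline\zeta{}^k=0,\qquad j,k\ge0 .
\end{equation}

The exponent defining $\zeta$ is an invertible real-linear map $\R^2\to\C$. Since $|s-t|<c$, it sends $I^2$ into the strip $|\im z|<\pi$, where $\exp$ is injective. So $\zeta$ is a homeomorphism of $I^2$ onto a bounded open set $D\subseteq\C$.

Let $\eta$ be continuous with compact support in $I^2$. Then $\eta\circ\zeta^{-1}$ extends by zero to a continuous function on $\overline D$. By the Weierstrass theorem, $\eta$ is therefore a uniform limit on $I^2$ of polynomials in $\zeta$ and $\overline\zeta$, and \eqref{eq:moments} gives $\iint K\eta=0$. As $\eta$ was arbitrary, $K=0$ almost everywhere, that is,
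\begin{equation}\label{eq:rankone}
f(s)\overline{f(t)}=h(s)\overline{h(t)}\qquad\text{for almost all }(s,t)\in I^2 .
\end{equation}

If $f=h=0$ we are done, so by symmetry assume $f\ne0$. By Fubini's theorem there is a $t$ with $f(t)\neq0$ for which \eqref{eq:rankone} holds for almost all $s$. Thus $f=\tau h$ for a constant $\tau$, and substituting this into \eqref{eq:rankone} gives $|\tau|=1$.
\end{proof}

\subsection{Nonuniform sampling}\label{sec:nonuniform}

For sampling sets without additive structure we use reflection. Arguments of this kind are well known in phase retrieval \cite{Jaming,MW,W2,Liehr}. In \cite[Lemma 2]{W2} and \cite{Liehr}, reflection is applied to zero sets and combined with a factorization theorem. Applying it to the quotient itself avoids the factorization.

\begin{lemma}\label{lem:reflection}
Let $a\in\R$ and $d>0$. Let $F$ and $H\not\equiv0$ be entire, with $|F|=|H|$ on the lines $\re z=a$ and $\re z=a+d$. Then the meromorphic function $R=F/H$ has period $2d$.
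\end{lemma}
\begin{proof}
For $\alpha\in\{a,a+d\}$, the meromorphic function $R(z)\overline{R(2\alpha-\overline z)}$ equals $1$ on the line $\re z=\alpha$ away from the zeros of $H$. It is therefore identically $1$. Comparing the two values of $\alpha$ gives $R(2a-\overline z)=R(2a+2d-\overline z)$.
\end{proof}

Let $PW_{2c}^2(\R)$ be the space of continuous functions in $L^2(\R)$ whose Fourier transform is supported in $[-c,c]$. A uniqueness set for this space is a subset of $\R$ on which no nonzero member vanishes identically. The next theorem contains \cite[Theorems 3.2 and 3.3]{GL}, which assume $L^4$ signals and infinitely many vertical lines. For $S=S'=\frac1{2c}\Z$ it is, up to a Fourier transform, Wellershoff's theorem \cite[Theorem 5]{W2}.

\begin{theorem}\label{thm:nonuniform}
Let $a<a'$ and let $S,S'$ be uniqueness sets for $PW_{2c}^2(\R)$. Then $L^2(I)$ and $X=(\{a\}\times S)\cup(\{a'\}\times S')$ satisfy condition \textbf{(U)}.
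\end{theorem}
\begin{proof}
Let $f,h\in L^2(I)$ satisfy $|\G f|=|\G h|$ on $X$, and put $d=a'-a$. Define the entire function $F(z)=\int_I f(t)\varphi(t)e^{2\pi tz}\,dt$, and define $H$ from $h$ in the same way.

With $u=f\,\varphi(\cdot-x)$, the function $|\G f(x,\cdot)|^2$ is the Fourier transform of $u*\overline{u(-\,\cdot)}$. This convolution is bounded and vanishes outside $[-c,c]$, so $|\G f(x,\cdot)|^2\in PW_{2c}^2(\R)$. The same holds for $h$. By the hypothesis and \eqref{eq:laplace}, $|F|=|H|$ on the lines $\re z=a$ and $\re z=a'$.

There exist $z_0\in\C$ and $\tau\in\T$ such that $F-\tau H$ vanishes on $z_0+2d\Z$. Indeed, if $H\equiv0$, then $F$ vanishes on a line, so $F\equiv0$ and any choice works. Otherwise choose $z_0$ with $\re z_0=a$ and $H(z_0)\ne0$, put $\tau=F(z_0)/H(z_0)$, and apply Lemma \ref{lem:reflection}. Thus
$$
\int_I\big(f(t)-\tau h(t)\big)\varphi(t)e^{2\pi tz_0}\,\big(e^{4\pi dt}\big)^n\,dt=0,\qquad n\ge0 .
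$$
By the Weierstrass theorem, polynomials in $e^{4\pi dt}$ are dense in $C(\overline I)$. Hence $f=\tau h$.
\end{proof}

\subsection{Gaussian shift-invariant spaces}\label{sec:si}

Here the quotient in Lemma \ref{lem:reflection} has a second period, and it remains to count its zeros. The use of Jensen's formula for periodic zero sets in these spaces is borrowed from \cite{GRS}.

\begin{theorem}\label{thm:si}
Let $a\in\R$ and $0<d<\beta$. Let $B\subseteq\R$ be such that $B+\frac2\beta\Z$ is dense in $\R$. Then $(V_\beta^1(\varphi),\{a,a+d\}\times B)$ satisfies condition \textbf{(U)}.
\end{theorem}
\begin{proof}
Let $f=\sum_kc_k\varphi(\cdot-\beta k)$ with $(c_k)\in\ell^1(\Z)$, and write $z=x-i\omega$. Evaluating the Gaussian integrals in \eqref{eq:laplace} term by term gives
$$
\G f(x,\omega)=\tfrac1{\sqrt2}\,\varphi(x)e^{\pi z^2/2}P(z),\qquad
P(z)=\sum_{k\in\Z}c_k\,e^{\pi\beta kz-\pi\beta^2k^2/2}.
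$$
The function $P$ is entire and has period $2i/\beta$. Since $\beta kx-\beta^2k^2/2\le x^2/2$, it satisfies
\begin{equation}\label{eq:growth}
|P(z)|\le e^{\pi(\re z)^2/2}\sum_k|c_k| .
\end{equation}

Let $h\in V_\beta^1(\varphi)$ satisfy $|\G h|=|\G f|$ on $\{a,a+d\}\times B$, and let $Q$ be the corresponding series. By periodicity, continuity and the assumption on $B$, we have $|P|=|Q|$ on the lines $\re z=a$ and $\re z=a+d$. If $Q\equiv0$, then $P\equiv0$. Otherwise, by Lemma \ref{lem:reflection}, $R=P/Q$ has the two periods $2d$ and $2i/\beta$.

Suppose that $R$ is not constant. Then $R$, and hence $P=RQ$, has at least two zeros in each period rectangle. These rectangles have area $4d/\beta$, so the counting function of $P$ satisfies $n(r)\ge\frac{\pi\beta}{2d}r^2-O(r)$. The mean of $(\re z)^2$ over $|z|=r$ is $r^2/2$, so \eqref{eq:jensen} and \eqref{eq:growth} give
$$
\frac{\pi\beta}{4d}\,r^2-O(r)\le\int_1^r\frac{n(t)}t\,dt\le\frac\pi4\,r^2+O(1),\qquad r\to\infty .
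$$
This contradicts $d<\beta$. So $R$ is constant, and it has modulus one because $|P|=|Q|$ on a line.

In either case $P=\tau Q$ for some $\tau\in\T$. Comparing Fourier coefficients on the imaginary axis gives $f=\tau h$.
\end{proof}

Recall that the lower Beurling density of a set $\Lambda\subseteq\R$ is
$$
D^-(\Lambda)=\liminf_{r\to\infty}\,\inf_{y\in\R}\frac{\#(\Lambda\cap[y,y+r))}{r}.
$$
The following corollary contains \cite[Theorems 3.9 and 3.10]{GL}, where $D^-(\Lambda)>2/\beta$ is assumed.

\begin{corollary}\label{cor:si}
If $D^-(\Lambda)>1/\beta$ and $B+\frac2\beta\Z$ is dense in $\R$, then $(V_\beta^1(\varphi),\Lambda\times B)$ satisfies condition \textbf{(U)}. For irrational $\beta$ one may take $B=\Z$.
\end{corollary}
\begin{proof}
If all distances between distinct points of $\Lambda$ were at least $\beta$, we would have $D^-(\Lambda)\le1/\beta$. So Theorem \ref{thm:si} applies to some two points of $\Lambda$. For irrational $\beta$, the subgroup $\Z+\frac2\beta\Z$ of $\R$ is not cyclic, and is therefore dense.
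\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item The proof in \cite{GLS} (item \ref{itm:gls} of Section \ref{sec:previous}) has four stages. It computes the Fourier transform of the spectrogram in $\omega$, fills in the vertical lines by completeness of exponentials, proves completeness of Gaussian translates for each lag, and appeals to uniqueness for the ambiguity function. In the proof of Theorem \ref{thm:main} the first two stages are absent, the third becomes one polynomial approximation, and the fourth becomes the three lines after \eqref{eq:rankone}.

\item The interpolation step is not merely hidden. Every vertical or horizontal sampling theorem used in the earlier proofs needs infinitely many samples on a line along which the spectrogram is band-limited. For signals on $I$ these are the vertical lines, and each of them meets $W$ in a finite set. The earlier proofs therefore do not apply to $W$.

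\item The time step $1/b$ plays no role in the injectivity of $\zeta$, which explains why it is arbitrary. The frequency step $1/(2c)$ is exactly what keeps $\zeta$ from overlapping itself, and it cannot be increased. To see this, we adapt the counterexamples of \cite{AW,GLbarriers}. Let $0<c'<c$, let $g\neq0$ be bounded and supported in $|t|<(c-c')/2$, and define $f_\pm\in L^\infty(I)$ by
$$
f_\pm\,\varphi=g(\cdot+\tfrac{c'}2)\pm i\,g(\cdot-\tfrac{c'}2).
$$
The two translates of $g$ are linearly independent, so $f_+$ and $f_-$ are not proportional. By \eqref{eq:laplace}, $\G f_\pm(x,\omega)$ is a common factor times $1\pm ie^{2\pi c'(x-i\omega)}$. This exponential is real for $\omega\in\frac1{2c'}\Z$, so $|\G f_+|=|\G f_-|$ on $\R\times\frac1{2c'}\Z$.
\end{enumerate}

\end{document}
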